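\documentclass[12pt,letterpaper]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title[Separate continuity and Postnikov towers]{Separate continuity, Postnikov towers, and the homology theories of closure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55N10; Secondary 55S45, 54A05, 55N31}

\begin{document}

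\begin{abstract}
We classify the cubical singular theories of \v{C}ech closure spaces that are built from the unit interval. For any compatible choice of closures on the cubes $[0,1]^n$, we prove that the singular cubes of a space form a Kan complex, which is either the usual singular complex or one of its Postnikov sections. Every section occurs: the cubes that are jointly continuous in any $k$ of their variables give the $(k-1)$-type. In particular, the homology defined by the unit interval and the inductive product vanishes in positive degrees. This settles the comparison left open by Bubenik and Mili\'cevi\'c. We also prove that their three intervals, combined with arbitrary product operations, give exactly six homology theories.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

To define singular homology one must decide which maps from a cube to a space count as continuous. For topological spaces this decision is seldom examined. For graphs it matters a great deal. If $\{0,1\}^n$ is given all possible edges then one obtains the homology of the clique complex. If it is given only the edges of the hypercube then one obtains discrete homotopy theory and discrete cubical homology~\cite{BKLW,BCW}.

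Bubenik and Mili\'cevi\'c~\cite{BM} treated these choices together in the category of \v{C}ech closure spaces~\cite{Cech,Rieser}, which contains topological spaces, graphs and directed graphs. From an interval $J$ and a product operation $\otimes$ they construct a homotopy relation and a homology theory $H^{(J,\otimes)}$. They single out the unit interval $I_\tau$, two intervals $J_\top$ and $J_+$ with two points each, the categorical product $\times$, and the inductive product $\boxplus$. This gives six homology theories. They show that these are pairwise distinct, except for the pair $H^{(I_\tau,\times)}$ and $H^{(I_\tau,\boxplus)}$, which they leave open~\cite[Proposition 5.11]{BM}. The first of these is singular homology. The second is defined using cubes that are continuous in each variable separately. Two broader questions lie behind this one. What does a homology theory measure when joint continuity is weakened? And do other product operations give further theories?

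\subsection*{Our contributions}

We answer both questions. Weakening joint continuity truncates the homotopy type of a space, and it has no other effect. No hypothesis is placed on the space, and the result appears to be new already for spheres.

\subsubsection*{Cube systems}

Let $I=[0,1]$. Call a continuous map $I^m\to I^n$ \emph{split} if each input variable affects at most one output coordinate.

\begin{definition*}[Definitions~\ref{def:system} and~\ref{def:order}]
A \emph{cube system} $\C$ assigns a closure to each cube $I^n$, so that $I^1$ has its usual closure and all split maps are continuous. Its \emph{order} is the supremum of those $n$ for which $I^n$ has its usual closure.
\end{definition*}

Every product operation gives a cube system. There is also a cube system of each finite order $k\geq1$, whose singular cubes are the functions that are jointly continuous in any $k$ of their variables.

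\subsubsection*{Homotopy}

Write $S^{\C}X$ for the cubical set of singular cubes of a closure space $X$ with respect to $\C$. It contains the usual singular cubical set $SX$. Our main result is the following.

\begin{theorem*}[Theorem~\ref{thm:main}]
Let $\C$ be a cube system of order $k$ and let $X$ be a closure space. Then $S^{\C}X$ is a Kan complex. If $k=\infty$ then $S^{\C}X=SX$. Otherwise the inclusion $SX\hookrightarrow S^{\C}X$ is a $(k-1)$st Postnikov section: it is an isomorphism on $\pi_n$ for $n<k$, and $\pi_n(S^{\C}X)=0$ for $n\geq k$.
\end{theorem*}

For example, the cubes that are continuous in any two variables compute the group homology of $\pi_1X$ when $X$ is path connected. The cubes in $S^n$ that are continuous in any $n+1$ variables form a $K(\Z,n)$. For product operations only the two extreme orders occur.

\begin{theorem*}[Theorem~\ref{thm:dichotomy}]
For each product operation $\otimes$, exactly one of the following holds.
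\begin{enumerate}
\item $H^{(I_\tau,\otimes)}$ is singular homology, and $(I_\tau,\otimes)$ homotopy of maps from a compact polyhedron is ordinary homotopy.
\item $H_n^{(I_\tau,\otimes)}(X)=0$ for every closure space $X$ and all $n\geq1$, and every connected compact polyhedron is $(I_\tau,\otimes)$-contractible.
\end{enumerate}
The inductive product satisfies the second alternative.
\end{theorem*}

\subsubsection*{Homology}

It follows that the list of theories in~\cite{BM} has no repetitions and cannot be enlarged by changing the product.

\begin{theorem*}[Theorem~\ref{thm:six}]
As $J$ ranges over $I_\tau$, $J_+$ and $J_\top$, and $\otimes$ ranges over all product operations, the functors $H^{(J,\otimes)}$ fall into exactly six isomorphism classes.
\end{theorem*}

\subsubsection*{Excision and stability}

The homology of a cube system satisfies excision if and only if its order is infinite (Corollary~\ref{cor:excision}). In every order, its persistent homology is stable (Corollary~\ref{cor:stability}).

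\subsection*{Related work}

Intervals and product operations for closure spaces are taken from~\cite{BM}, and excision for the categorical product is proved in~\cite{BM2}.

For the two-point intervals, the inductive product has been studied in depth. Carranza and Kapulkin showed that the discrete homotopy groups of a graph are the homotopy groups of a cubical Kan complex~\cite{CK24}, and that graphs model $n$-types for every $n$~\cite{CK26}. Our box fillings, which move one coordinate at a time, are a continuous counterpart of the graph maps used in~\cite{CK24}. Eldridge, Ivanov, Xu, Yau and Zhang proved that directed graphs model all homotopy types~\cite{EIXYZ}. Ivanov and Xu proved that undirected graphs do not, and that $H^{(J_\top,\boxplus)}$ fails excision~\cite{IX}. Our method depends on the self-similarity of the unit interval. It does not compute the homotopy type attached to a graph by $(J_\top,\boxplus)$, and it does not determine which homotopy types arise in that way.

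Kapulkin and Kershaw proved that graphs carry exactly two closed symmetric monoidal structures~\cite{KK}. Our Lemma~\ref{lem:two-point} is an elementary relative of their theorem.

A bump that narrows as it moves toward an endpoint converges pointwise to a constant. This standard example underlies Proposition~\ref{prop:shrink}, and we claim no novelty for its use to contract a single continuous loop. Concentration also causes truncation for Sobolev maps between manifolds, whose homotopy classes are governed by restrictions to skeleta, as shown by White~\cite{White} and by Hang and Lin~\cite{HL}.

\section{Closure spaces and cubical sets}

In this section we fix notation and state the results that we will quote.

\subsection{Closures and pasting}

A \emph{closure space} is a set $X$ with an operator $c$ on its subsets such that $c(\varnothing)=\varnothing$, $A\subset c(A)$ and $c(A\cup B)=c(A)\cup c(B)$. A set $A$ is \emph{closed} if $c(A)=A$. A set $U$ is a \emph{neighborhood} of $x$ if $x\notin c(X\setminus U)$. Finite intersections and supersets of neighborhoods of $x$ are again neighborhoods of $x$. A subset $Y\subset X$ has the subspace closure $A\mapsto c(A)\cap Y$.

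A function $f:X\to Y$ is \emph{continuous} if $f(c(A))\subset c(f(A))$ for all $A$. It is \emph{continuous at $x$} if the preimage of each neighborhood of $f(x)$ is a neighborhood of $x$. A function is continuous if and only if it is continuous at each point~\cite[16.A.4]{Cech}.

\begin{lemma}\label{lem:pasting}
Let $f:X\to Y$ be a function between closure spaces and let $x\in X$. Let $f_1,\dots,f_r:X\to Y$ be continuous maps with $f_j(x)=f(x)$ for all $j$. If $f(u)\in\{f_1(u),\dots,f_r(u)\}$ for all $u$ in a neighborhood $U$ of $x$, then $f$ is continuous at $x$.
\end{lemma}

\begin{proof}
If $V$ is a neighborhood of $f(x)$ then $f^{-1}(V)$ contains $U\cap\bigcap_j f_j^{-1}(V)$, which is a neighborhood of $x$.
\end{proof}

\subsection{Cubical sets}

Our cubical sets have faces and degeneracies. A cubical set $K$ is a \emph{Kan complex} if every open box in $K$ has a filler. Its homology is the homology of the complex of cubical chains modulo degenerate cubes. This is the cellular homology of the geometric realization $|K|$.

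There is a model structure on cubical sets whose cofibrations are the monomorphisms and whose fibrant objects are the Kan complexes, and for which realization is a Quillen equivalence~\cite[Section 8.4]{Cisinski}, \cite{Jardine}. We use the following consequence.

\begin{theorem}\label{thm:cubical}
Let $K$ be a Kan complex, let $B\subset A$ be cubical sets, and let $b:B\to K$. Then realization gives a bijection from cubical homotopy classes, relative to $B$, of extensions of $b$ to $A$, onto homotopy classes, relative to $|B|$, of extensions of $|b|$ to $|A|$.
\end{theorem}

In particular, for a Kan complex $K$, the elements of $\pi_n(K,v)=\pi_n(|K|,v)$ are represented by the $n$-cubes whose boundary is constant at $v$. Two such cubes represent the same element exactly when they are opposite faces of an $(n+1)$-cube whose other faces are constant at $v$.

For $m\geq0$, a map $Y\to P_mY$ is an \emph{$m$th Postnikov section} if it is a bijection on $\pi_0$ and, at every basepoint, it is an isomorphism on $\pi_n$ for $1\leq n\leq m$ and $\pi_n(P_mY)=0$ for $n>m$. These conditions determine $P_mY$ up to weak equivalence.

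\subsection{Intervals and product operations}

In the \emph{product} $X\times Y$, the neighborhoods of a point are generated by products of neighborhoods. In the \emph{inductive product} $X\boxplus Y$, the closure of a set is the union of the closures of its intersections with the slices $\{x\}\times Y$ and $X\times\{y\}$, each taken within its slice. So a function on $X\boxplus Y$ is continuous exactly when it is separately continuous.

\begin{definition}[{\cite[Definition 4.1]{BM}}]
A \emph{product operation} is a symmetric monoidal structure $\otimes$ on closure spaces that lies over the cartesian structure on sets.
\end{definition}

For any product operation, the identity maps $X\boxplus Y\to X\otimes Y\to X\times Y$ are continuous~\cite[Proposition 4.6]{BM}.

Let $I_\tau$ be $I=[0,1]$ with its usual closure. Let $J_\top$ be $\{0,1\}$ with the indiscrete closure. Let $J_+$ be $\{0,1\}$ with $c(\{0\})=\{0,1\}$ and $c(\{1\})=\{1\}$. For each of these intervals $J$, the continuous maps $X\otimes J\to Y$ generate the relation of \emph{$(J,\otimes)$ homotopy} on maps $X\to Y$. The continuous maps $J^{\otimes n}\to X$ form a cubical set, whose homology is denoted $H^{(J,\otimes)}_\bullet(X)$.

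\begin{remark}
We call a singular cube degenerate if it is independent of one of its variables. In~\cite{BM} the condition is phrased as the equality of two opposite faces. The two agree for $J_\top$ and $J_+$. For $I_\tau$, ours is the reading under which $H^{(I_\tau,\times)}$ is singular homology, as intended there.
\end{remark}

\section{Cube systems}

In this section we axiomatize the possible closures on cubes. We then show that any departure from the usual closure can be detected at the origin. The word \emph{euclidean} will refer to the usual topology on $I^n$, and $\overline{A}$ will denote the euclidean closure of $A$.

\subsection{Split maps}

\begin{definition}\label{def:system}
A euclidean continuous map $f=(f_1,\dots,f_n):I^m\to I^n$ is \emph{split} if there are pairwise disjoint sets $T_1,\dots,T_n\subset\{1,\dots,m\}$, possibly empty, such that $f_i$ depends only on the variables in $T_i$.

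A \emph{cube system} $\C$ is a sequence of closure spaces $\Box^n=(I^n,c_n)$, for $n\geq0$, such that
\begin{enumerate}
\item $\Box^1=I_\tau$, and
\item every split map $\Box^m\to\Box^n$ is continuous.
\end{enumerate}
\end{definition}

Face inclusions, projections, permutations of coordinates and reflections are all split. Since the projections $\Box^n\to I_\tau$ are continuous, euclidean neighborhoods are neighborhoods in $\Box^n$. That is,
\begin{equation}\label{eq:finer}
c_n(A)\subset\overline{A}\quad\text{for all }A\subset I^n.
\end{equation}
The identity of $I^n$ is a face inclusion into $I^{n+1}$ followed by a projection. So if $c_{n+1}$ is euclidean, then $c_n$ is euclidean too.

\begin{definition}\label{def:order}
The \emph{order} of $\C$ is $\sup\{n \mid c_n\text{ is euclidean}\}\in\{1,2,\dots,\infty\}$. For a closure space $X$, let $S^{\C}X$ be the cubical set whose $n$-cubes are the continuous maps $\Box^n\to X$. Let $H^{\C}_\bullet(X)$ be its homology. For the euclidean cube system we write $SX$.
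\end{definition}

By \eqref{eq:finer} we have $SX\subset S^{\C}X$. If $\C$ has order $k$ then the two have the same cubes in dimensions at most $k$.

\begin{lemma}\label{lem:selection}
Let $f:I^m\to I^n$ be a function that is euclidean continuous at $z$. Suppose there are split maps $f_1,\dots,f_r$ such that $f(u)\in\{f_1(u),\dots,f_r(u)\}$ for all $u$ in a euclidean neighborhood of $z$. Then, for every cube system, $f:\Box^m\to\Box^n$ is continuous at $z$.
\end{lemma}

\begin{proof}
If $f_j(z)\neq f(z)$ then $f_j$ and $f$ differ at every point near $z$. After shrinking the neighborhood we may discard all such $f_j$. Now apply \eqref{eq:finer} and Lemma~\ref{lem:pasting}.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:separate}
Let $k\geq1$. A \emph{$k$-slice} of $I^n$ is a subset obtained by letting at most $k$ coordinates vary and fixing the others. Define
\[
c_n(A)=\bigcup_P\overline{A\cap P},
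\]
where $P$ ranges over the $k$-slices. A split map sends each $k$-slice into a $k$-slice, so these closures form a cube system. Its order is $k$. Indeed, $c_k$ is euclidean, and the set $\{(s,\dots,s)\mid s>0\}\subset I^{k+1}$ is closed, since it meets each $k$-slice in at most one point.

A function on $(I^n,c_n)$ is continuous exactly when it is continuous on each $k$-slice. We call such a function \emph{$k$-separately continuous}, and we denote the resulting singular cubical set by $S^{(k)}X$.
\end{example}

\begin{example}
Replace each closure in Example~\ref{ex:separate} by the topology having the same closed sets. Preimages of closed sets under split maps are closed, so we obtain another cube system of order $k$. It differs from the previous one, since the origin now lies in the closure of $(0,1]^{k+1}$. Thus a cube system is not determined by its order.
\end{example}

\begin{example}\label{ex:product}
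For any product operation $\otimes$, the spaces $I_\tau^{\otimes n}$ form a cube system. Indeed, a euclidean continuous map $I^a\to I$ is continuous on $I_\tau^{\otimes a}$. A split map is a permutation followed by a product of such maps and a map to the one point space. For $\otimes=\boxplus$ we obtain the case $k=1$ of Example~\ref{ex:separate}.
\end{example}

\subsection{Cusps}

\begin{definition}
A set $B\subset(0,1]^n$ is a \emph{cusp} if $B\cup\{0\}$ is compact in the euclidean topology.
\end{definition}

\begin{proposition}\label{prop:cusp}
Let $\C$ be a cube system. If $c_n$ is not euclidean then every cusp is closed in $\Box^n$.
\end{proposition}

\begin{proof}
Suppose that a cusp $B$ is not closed. By \eqref{eq:finer}, $0\in c_n(B)$. We will show that $c_n$ is euclidean.

For $r>0$, the set $\{z\in B\mid\max_i z_i\geq r\}$ is a compact subset of $(0,1]^n$. So we may choose $1=r_0>r_1>\cdots$, tending to $0$, such that for $z\in B$,
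\[
\max_i z_i\geq r_j\quad\text{implies}\quad\min_i z_i\geq r_{j+1}.
\]
Let $L_j=[r_{j+2},r_j]$. If $z\in B$ and $\max_i z_i\in[r_{j+1},r_j]$ then $z\in L_j^n$. Thus $B\subset\bigcup_jL_j^n$. Since $c_n$ preserves finite unions, there is an $e\in\{0,1,2\}$ such that
\[
0\in c_n(E),\quad\text{where }E=\bigcup_{l\geq0}L_{3l+e}^n.
\]
The intervals $L_{3l+e}$ are pairwise disjoint and accumulate only at $0$.

Let $A\subset I^n$ and $a\in\overline{A}$. Choose points $a^l\in A$ converging to $a$. Let $f_i:I\to I$ equal $a^l_i$ on $L_{3l+e}$, be linear on the gaps between these intervals, be constant on $[r_e,1]$, and satisfy $f_i(0)=a_i$. Then $f_i$ is continuous, so $f=f_1\times\dots\times f_n$ is split. Since $f(E)\subset A$, we have $a=f(0)\in c_n(A)$. Together with \eqref{eq:finer}, this gives $c_n(A)=\overline{A}$.
\end{proof}

\section{Homotopy for cube systems}

In this section we prove the main theorem. Fix a cube system $\C$ and a closure space $X$.

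The usual retraction of a cube onto an open box, and the usual rescaling of a cube, let one variable move several coordinates at once. They therefore need not be continuous for $\C$. We will replace them by maps that move one coordinate at a time, in infinitely many steps.

\subsection{Staircases}

\begin{definition}\label{def:staircase}
Let $n\geq1$. For each $j\geq0$, divide $[2^{-j-1},2^{-j}]$ into $n$ closed intervals of equal length, which we call \emph{steps}. For $1\leq i\leq n$, define $\gamma_i$ on $[2^{-j-1},2^{-j}]$ to equal $2^{-j-1}$ before the $i$th step, to increase linearly to $2^{-j}$ along the $i$th step, and to equal $2^{-j}$ after it. Set $\gamma_i(0)=0$.
\end{definition}

Each $\gamma_i:I\to I$ is continuous and nondecreasing, fixes every $2^{-j}$, and satisfies
\begin{equation}\label{eq:staircase}
t/2\leq\gamma_i(t)\leq2t.
\end{equation}
On each step, all but one of the $\gamma_i$ are constant and equal to powers of two.

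\subsection{Filling open boxes}

For $s\in I$ let $d(s)=\min(s,1-s)$. For $z\in I^n$ let $m(z)=\min_i d(z_i)$.

\begin{lemma}\label{lem:collar}
For $n\geq1$ there is a continuous map $\rho:\Box^n\to\Box^n$ such that
\begin{enumerate}
\item $\rho(z)=z$ if $z\in\partial I^n$,
\item $\rho(z)\in\partial I^n$ if $m(z)\leq\frac18$, and
\item $\rho_i(z)\leq z_i$ if $z_i\leq\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\varphi:I\times[0,\frac14]\to I$ by
\[
\varphi(s,g)=\max\bigl(0,\min(s,2s-2g)\bigr)\quad\text{and}\quad\varphi(1-s,g)=1-\varphi(s,g),\quad\text{for }s\leq\tfrac12.
\]
Since $\varphi(\frac12,g)=\frac12$, this map is well defined and continuous. It satisfies $|\varphi(s,g)-s|\leq d(s)$, and
\begin{equation}\label{eq:phi}
\varphi(s,g)\in\{0,1\}\ \text{ if }d(s)\leq g,\qquad\varphi(s,g)=s\ \text{ if }d(s)\geq2g.
\end{equation}
Let $g_i(u)=2\gamma_i(\min(u,\frac18))$. Then $g_i$ takes values in $[0,\frac14]$, $g_i(0)=0$, and $g_i(u)=\frac14$ for $u\geq\frac18$. By \eqref{eq:staircase}, $g_i(u)\geq u$ for $u\leq\frac18$. Define
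\[
\rho_i(z)=\varphi\bigl(z_i,g_i(m(z))\bigr).
\]
The map $\rho$ is euclidean continuous and satisfies (1) and (3). If $d(z_a)=m(z)\leq\frac18$ then $\rho_a(z)\in\{0,1\}$ by \eqref{eq:phi}. This gives (2).

By Lemma~\ref{lem:selection}, it remains to find a finite set $\mathcal F$ of split maps such that, at each point, $\rho$ agrees with a member of $\mathcal F$.

For $j\geq2$ let $D_j=\{s\in I\mid2^{-j}\leq d(s)\leq2^{-j+1}\}$. The sets $D_j$ with $j$ of a given parity are pairwise disjoint and accumulate only at $0$ and $1$. For $e\in\{0,1\}$, set $h_e(s)=\varphi(s,2^{-j})$ when $s\in D_j$ and $j\equiv e\pmod2$, and set $h_e(0)=0$ and $h_e(1)=1$. Since $|h_e(s)-s|\leq d(s)$, this is a continuous function on a closed subset of $I$. Extend it to a continuous map $h_e:I\to I$. By \eqref{eq:phi},
\begin{equation}\label{eq:five}
\varphi(s,2^{-j})\in\{0,\,1,\,s,\,h_0(s),\,h_1(s)\}\quad\text{for all }s\in I\text{ and }j\geq2.
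\end{equation}

Let $\mathcal F$ consist of the maps $f:I^n\to I^n$ in which each coordinate $f_i(z)$ is one of the five functions $0$, $1$, $z_i$, $h_0(z_i)$, $h_1(z_i)$, with at most one exception. The exceptional coordinate is required to have the form
\[
f_b(z)=\varphi\bigl(z_b,g_b(d(z_a))\bigr),\quad\text{where $a\neq b$ and $f_a$ is constant.}
\]
The set $\mathcal F$ is finite and its members are split.

Let $z\in I^n$. If $m(z)=0$ then $\rho(z)=z$, and the identity lies in $\mathcal F$. Assume $m(z)>0$. If all of the $g_i(m(z))$ are powers of two then \eqref{eq:five} applies to every coordinate. Otherwise exactly one of them, say $g_b(m(z))$, is not a power of two, and $m(z)<\frac18$. Choose $a$ with $d(z_a)=m(z)$, so that $\rho_a(z)\in\{0,1\}$. Let $f_a$ be this constant. Choose $f_i$ by \eqref{eq:five} for $i\notin\{a,b\}$. If $b\neq a$, let $f_b$ be the exceptional coordinate. Then $f\in\mathcal F$ and $f(z)=\rho(z)$.
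\end{proof}

\begin{proposition}\label{prop:kan}
The cubical set $S^{\C}X$ is a Kan complex.
\end{proposition}

\begin{proof}
Consider an open box of dimension $n$. Since permutations and reflections are split, we may assume that its missing face is $z_n=1$. Let $L\subset\Box^n$ be the union of the other facets, with the subspace closure. The box consists of continuous maps $\sigma_{i,\eps}:\Box^{n-1}\to X$, for $(i,\eps)\neq(n,1)$, that agree on common faces. They define a function $\sigma:L\to X$.

On the facet $z_i=\eps$ we have $\sigma=\sigma_{i,\eps}\circ p_i$, where $p_i:\Box^n\to\Box^{n-1}$ omits the $i$th coordinate. Each $z\in L$ has a euclidean neighborhood that meets only the facets containing $z$. So $\sigma$ is continuous by Lemma~\ref{lem:pasting}.

Consider the split maps
\[
\alpha(z)=(z_1,\dots,z_{n-1},z_n/8)\quad\text{and}\quad\beta(z)=(z_1,\dots,z_{n-1},\min(1,8z_n)).
\]
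By Lemma~\ref{lem:collar}, $\rho\alpha(z)$ lies in $\partial I^n$ and has last coordinate at most $\frac18$. So it lies in $L$, and so does $\beta\rho\alpha(z)$. If $z\in L$ then $\alpha(z)\in\partial I^n$, and hence $\beta\rho\alpha(z)=z$. Thus $\beta\rho\alpha$ is a continuous retraction of $\Box^n$ onto $L$, and $\sigma\beta\rho\alpha$ fills the box.
\end{proof}

\subsection{Shrinking singular spheres}

\begin{proposition}\label{prop:shrink}
Suppose that $\C$ has finite order $k$ and that $n\geq k$. Let $\sigma:\Box^n\to X$ be a continuous map with $\sigma(\partial I^n)=\{x\}$. Then there is a continuous map $H:\Box^{n+1}\to X$ such that $H(z,1)=\sigma(z)$, and $H(z,t)=x$ whenever $t=0$ or $z\in\partial I^n$.
\end{proposition}

\begin{proof}
For $s\in I$ and $g\in(0,1]$ let
\[
w(s,g)=\max\bigl(0,\min(1,\,s/g-1+g)\bigr).
\]
Then $w(s,1)=s$, $w(0,g)=0$ and $w(1,g)=1$. Moreover,
\begin{equation}\label{eq:window}
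0<w(s,g)<1\quad\text{if and only if}\quad g(1-g)<s<g(2-g).
\end{equation}
Define a function $F:I^n\times I\to I^n$ by $F(z,0)=0$ and
\[
F(z,t)=\bigl(w(z_1,\gamma_1(t)),\dots,w(z_n,\gamma_n(t))\bigr)\quad\text{for }t>0.
\]
Let $H=\sigma\circ F$. This function has the required boundary values. We check continuity at each point.

First suppose that $t>0$. On a step $[t',t'']$ only one of the $\gamma_i$ varies. So on $I^n\times[t',t'']$, $F$ agrees with the split map $(z,u)\mapsto F(z,\max(t',\min(u,t'')))$. Some neighborhood of $t$ is covered by at most two steps, and $F$ is euclidean continuous at $(z,t)$. By Lemma~\ref{lem:selection}, $F:\Box^{n+1}\to\Box^n$ is continuous at $(z,t)$. Hence so is $H$.

For the points with $t=0$, consider the cusp
\[
B=\{(z,t)\in I^n\times(0,1]\mid t/4\leq z_i\leq4t\text{ for all }i\}.
\]
Suppose that $0<t<\frac14$ and $H(z,t)\neq x$. Then $F(z,t)\notin\partial I^n$. Since $\gamma_i(t)<\frac12$, \eqref{eq:window} gives $\gamma_i(t)/2<z_i<2\gamma_i(t)$ for all $i$. By \eqref{eq:staircase}, $(z,t)\in B$. Therefore $H$ is constant on
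\[
U=\bigl(I^n\times[0,\tfrac14)\bigr)\setminus B.
\]
Since $n+1>k$, the closure $c_{n+1}$ is not euclidean. So $B$ is closed by Proposition~\ref{prop:cusp}. Thus $U$ is a neighborhood in $\Box^{n+1}$ of every point of $I^n\times\{0\}$, and $H$ is continuous at these points.
\end{proof}

\subsection{Postnikov sections}

\begin{theorem}[Truncation Theorem]\label{thm:main}
Let $\C$ be a cube system of order $k$ and let $X$ be a closure space. Then $S^{\C}X$ is a Kan complex. If $k=\infty$ then $S^{\C}X=SX$. If $k<\infty$ then the natural inclusion $|SX|\hookrightarrow|S^{\C}X|$ is a $(k-1)$st Postnikov section, and hence
\[
H^{\C}_\bullet(X)\cong H_\bullet\bigl(P_{k-1}|SX|\bigr).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:kan}, both $SX$ and $S^{\C}X$ are Kan complexes. If $k=\infty$ they are equal by definition. Let $k<\infty$. By Theorem~\ref{thm:cubical}, the set $\pi_n$ of a Kan complex is determined by its cubes of dimension at most $n+1$. The two complexes have the same cubes in dimensions at most $k$. So the inclusion is an isomorphism on $\pi_n$ for $n<k$. By Theorem~\ref{thm:cubical} and Proposition~\ref{prop:shrink}, $\pi_n(S^{\C}X,x)=0$ for all $n\geq k$ and all $x\in X$.
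\end{proof}

For a topological space $X$, the natural map $|SX|\to X$ is a weak equivalence. We therefore have the following.

\begin{corollary}\label{cor:tower}
Let $X$ be a topological space. Then the nested Kan complexes
\[
\cdots\subset S^{(3)}X\subset S^{(2)}X\subset S^{(1)}X,
\]
whose intersection is $SX$, realize to a Postnikov tower $\cdots\to P_2X\to P_1X\to P_0X$.
\end{corollary}

\begin{example}
If $X$ is path connected then $|S^{(2)}X|$ is a $K(\pi_1X,1)$. For $n\geq1$, $|S^{(n+1)}S^n|$ is a $K(\Z,n)$. Thus the $3$-separately continuous cubes in the $2$-sphere have the homology of $\mathbb{C}P^\infty$, which is $\Z$ in every even degree.
\end{example}

Let $A\subset\R^N$ be a finite union of faces of unit lattice cubes. Call a function on $A$ $k$-separately continuous if its restriction to each of these faces is. The same definition applies to $A\times I\subset\R^{N+1}$.

\begin{corollary}
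Let $X$ be a topological space. The $k$-separately continuous maps $A\to X$, up to $k$-separately continuous homotopy, are in bijection with $[A,P_{k-1}X]$. In particular, for $X=S^n$ and $k=n+1\geq2$, they are classified by $H^n(A;\Z)$, whatever the dimension of $A$.
\end{corollary}

\begin{proof}
The faces of $A$ generate a cubical set with realization $A$. Its maps to $S^{(k)}X$ are the $k$-separately continuous maps $A\to X$, and the same holds for homotopies. Apply Theorem~\ref{thm:cubical} and Corollary~\ref{cor:tower}.
\end{proof}

\section{Homotopy and homology for product operations}

In this section we specialize to the cube systems of Example~\ref{ex:product}. We then treat the two-point intervals and complete the classification.

\subsection{The unit interval}

\begin{lemma}\label{lem:classical}
If $I_\tau\otimes I_\tau=I_\tau\times I_\tau$ then $K\otimes I_\tau=K\times I_\tau$ for every compact polyhedron $K$.
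\end{lemma}

\begin{proof}
Let $A\subset K\times I$ and let $(a^l,s^l)$, for $l\geq1$, be a sequence in $A$ converging to $(a,s)$. We must show that $(a,s)$ lies in the closure of $A$ in $K\otimes I_\tau$. Triangulate $K$. We may assume that each $a^l$ lies in a closed simplex containing $a$. Let $p:I\to K$ be the path with $p(0)=a$ that runs along segments from $a^{l+1}$ to $a$ to $a^l$ during $[\frac1{l+1},\frac1l]$. Define $q:I\to I$ in the same way from $s^l$ and $s$. The map $p\otimes q$ is continuous. By hypothesis, the origin lies in the closure of $\{(\frac1l,\frac1l)\mid l\geq1\}$ in $I_\tau\otimes I_\tau$. The result follows.
\end{proof}

\begin{lemma}\label{lem:contractible}
If $I_\tau\otimes I_\tau\neq I_\tau\times I_\tau$ then every connected compact polyhedron $K$ is $(I_\tau,\otimes)$-contractible.
\end{lemma}

\begin{proof}
Triangulate $K$, with vertices $v_0,\dots,v_r$ and barycentric coordinates $x_0,\dots,x_r$. We may assume that $r\geq1$. The sets $\{x\in K\mid x_i\geq\frac23\}$ are disjoint contractible subpolyhedra. By connectedness and the homotopy extension property, the identity of $K$ is homotopic to a map $f$ sending all of them to $v_0$. An ordinary homotopy is also an $(I_\tau,\otimes)$ homotopy. So it suffices to deform $f$ to a constant.

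For $t>0$ let $T=\sum_it^ix_i$, and let $G(x,t)\in K$ be the point with barycentric coordinates $t^ix_i/T$. Define $H(x,t)=f(G(x,t))$ for $t>0$, and $H(x,0)=v_0$. Then $H(x,1)=f(x)$. At points with $t>0$, $H$ is continuous on $K\times I_\tau$ and hence on $K\otimes I_\tau$.

Suppose that $H(x,t)\neq v_0$. Then $t>0$ and every coordinate of $G(x,t)$ is less than $\frac23$. So its two largest coordinates are both at least $\frac1{3r}$. That is, there are $j<l$ such that $t^jx_j$ and $t^lx_l$ are at least $T/(3r)$. Since $T\geq t^r$, we have $x_j\geq t^r/(3r)$. Since $t^jx_j\leq T\leq3rt^l\leq3rt^{j+1}$, we have $x_j\leq3rt$. Thus $(x_j,t)$ lies in the cusp
\[
B=\{(s,t)\in(0,1]^2\mid t^r/(3r)\leq s\leq3rt\}.
\]
By Proposition~\ref{prop:cusp}, $B$ is closed in $I_\tau\otimes I_\tau$. The union of its preimages under the continuous maps $(x,t)\mapsto(x_j,t)$ is therefore closed in $K\otimes I_\tau$. This union misses $K\times\{0\}$, and $H=v_0$ on its complement. So $H$ is continuous at each point of $K\times\{0\}$.
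\end{proof}

\begin{theorem}[Dichotomy Theorem]\label{thm:dichotomy}
Let $\otimes$ be a product operation.
\begin{enumerate}
\item If $I_\tau\otimes I_\tau=I_\tau\times I_\tau$ then $H^{(I_\tau,\otimes)}=H^{(I_\tau,\times)}$. For maps from a compact polyhedron, $(I_\tau,\otimes)$ homotopy coincides with $(I_\tau,\times)$ homotopy.
\item Otherwise, for every closure space $X$, the group $H_0^{(I_\tau,\otimes)}(X)$ is free on the path components of $X$, and $H_n^{(I_\tau,\otimes)}(X)=0$ for all $n\geq1$. Every connected compact polyhedron is $(I_\tau,\otimes)$-contractible.
\end{enumerate}
The second case holds for $\otimes=\boxplus$.
\end{theorem}

\begin{proof}
In the first case, Lemma~\ref{lem:classical} gives the statement on homotopy. Applied inductively to cubes, it gives $I_\tau^{\otimes n}=I_\tau^{\times n}$ for all $n$. In the second case, the cube system of Example~\ref{ex:product} has order $1$. By Theorem~\ref{thm:main}, the components of its singular complex are contractible and correspond to the path components of $X$. The statement on polyhedra is Lemma~\ref{lem:contractible}. Finally, the cube system of $\boxplus$ has order $1$ by Example~\ref{ex:separate}.
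\end{proof}

\subsection{The two-point intervals}

For points of a closure space, write $x\to y$ if $y\in c(\{x\})$. A finite closure space is determined by these arrows.

\begin{lemma}\label{lem:two-point}
Let $J\in\{J_+,J_\top\}$ and let $\otimes$ be a product operation. If $J\otimes J=J\times J$ then $J^{\otimes n}=J^{\times n}$ for all $n$. Otherwise $J^{\otimes n}=J^{\boxplus n}$ for all $n$.
\end{lemma}

\begin{proof}
Assume that $J\otimes J=J\times J$, and let $Y=J^{\times n}$. Let $(y,s)\to(y',s')$ be an arrow of $Y\times J$. There are continuous maps $p:J\to Y$ and $q:J\to J$ sending $0,1$ to $y,y'$ and to $s,s'$, respectively. Then $p\otimes q$ sends the arrow $(0,0)\to(1,1)$ to an arrow $(y,s)\to(y',s')$ of $Y\otimes J$. So $Y\otimes J=Y\times J$, and the first statement follows by induction.

Now assume that $J^{\otimes n}\neq J^{\boxplus n}$ for some $n$. Then some arrow of $J^{\otimes n}$ changes at least two coordinates. By projection, $J\otimes J$ has an arrow that changes both coordinates. The space $J_+\times J_+$ has only one such arrow. The space $J_\top\times J_\top$ has four, which are permuted transitively by the automorphisms of the factors. In both cases $J\otimes J=J\times J$.
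\end{proof}

\subsection{The six homology theories}

\begin{theorem}\label{thm:six}
Let $J\in\{I_\tau,J_+,J_\top\}$ and let $\otimes$ be a product operation. There is a natural isomorphism
\[
H^{(J,\otimes)}\cong
\begin{cases}
H^{(J,\times)}&\text{if }J\otimes J=J\times J,\\
H^{(J,\boxplus)}&\text{otherwise.}
\end{cases}
\]
The six theories on the right are pairwise nonisomorphic.
\end{theorem}

\begin{proof}
The isomorphisms follow from Theorem~\ref{thm:dichotomy} and Lemma~\ref{lem:two-point}. By~\cite[Proposition 5.11]{BM}, the only pair that remains to be distinguished is $H^{(I_\tau,\times)}$ and $H^{(I_\tau,\boxplus)}$. We have $H_1^{(I_\tau,\times)}(S^1)\cong\Z$ and $H_1^{(I_\tau,\boxplus)}(S^1)=0$.
\end{proof}

The choices made for the three intervals are not independent. Define the \emph{type} of $\otimes$ to be the set of $J\in\{I_\tau,J_+,J_\top\}$ for which $J\otimes J=J\times J$.

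\begin{proposition}
The types of product operations are exactly $\varnothing$, $\{J_\top\}$, $\{J_+,J_\top\}$ and $\{I_\tau,J_+,J_\top\}$.
\end{proposition}

\begin{proof}
The map $q:I_\tau\to J_+$ with $q^{-1}(1)=\{0\}$ is continuous. If $I_\tau$ belongs to the type, then the origin lies in the closure of $(0,1]^2$ in $I_\tau\otimes I_\tau$. Applying $q\otimes q$ gives an arrow $(0,0)\to(1,1)$ in $J_+\otimes J_+$, so $J_+$ belongs to the type. The identity $J_+\to J_\top$ is continuous. So if $J_+$ belongs to the type, then $J_\top\otimes J_\top$ has this arrow too, and $J_\top$ belongs to the type by Lemma~\ref{lem:two-point}. Thus only the listed types are possible. The first and last are the types of $\boxplus$ and $\times$.

Let $xRy$ mean either $x\to y$, or that both $x\to y$ and $y\to x$. In either case $R$ is reflexive and is preserved by continuous maps. Define a closure on $X_1\times\dots\times X_n$ by
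\[
c_R(A)=c_{\boxplus}(A)\cup\{y\mid\text{there is an }x\in A\text{ with }x_iRy_i\text{ for all }i\},
\]
where $c_\boxplus$ is the inductive product closure. For $n=2$ this gives a symmetric functor $\otimes_R$ whose unit is the one point space. The relation $R$ on $X\otimes_RY$ is the coordinatewise relation. It follows that both bracketings of a triple product have the closure $c_R$. So $\otimes_R$ is a product operation. The first choice of $R$ has type $\{J_+,J_\top\}$, and the second has type $\{J_\top\}$.
\end{proof}

\section{Excision and stability}

In this section we determine two formal properties of the homology theories $H^{\C}$.

\begin{lemma}\label{lem:invariance}
For every cube system $\C$, the functor $H^{\C}_\bullet$ is $(I_\tau,\times)$-homotopy invariant.
\end{lemma}

\begin{proof}
Let $G:X\times I_\tau\to Y$ be a homotopy. For $\sigma:\Box^n\to X$, the map $(t,z)\mapsto G(\sigma(z),t)$ is continuous on $\Box^{n+1}$, because the projections to $\Box^1$ and $\Box^n$ are continuous. This construction commutes with faces and degeneracies in $z$. It therefore defines a chain homotopy between the maps induced by the two ends of $G$.
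\end{proof}

\subsection{Excision}

For a subspace $A\subset X$, relative homology is defined by the quotient chain complex. Say that a theory satisfies \emph{excision} if $H_\bullet(B,A\cap B)\to H_\bullet(X,A)$ is an isomorphism whenever each point of $X$ has $A$ or $B$ as a neighborhood. The theories $H^{(J,\times)}$ satisfy excision~\cite{BM2}. The theory $H^{(J_\top,\boxplus)}$ fails it for a cover of a finite undirected graph~\cite[Section 7.5]{IX}.

\begin{corollary}\label{cor:excision}
The theory $H^{\C}$ satisfies excision if and only if $\C$ has infinite order. For $J\in\{I_\tau,J_+,J_\top\}$, the theory $H^{(J,\otimes)}$ satisfies excision if and only if $J\otimes J=J\times J$.
\end{corollary}

\begin{proof}
If the order is infinite then $H^{\C}=H^{(I_\tau,\times)}$. Suppose that the order $k$ is finite and that excision holds. Cover each sphere by the complements of its two poles. By Lemma~\ref{lem:invariance} and the long exact sequences of pairs, $\widetilde H_k^{\C}(S^k)\cong\widetilde H_0^{\C}(S^0)\cong\Z$. But $P_{k-1}S^k$ is contractible, which contradicts Theorem~\ref{thm:main}.

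This also proves the second statement for $I_\tau$. For $J_\top$ and $J_+$, it follows from Lemma~\ref{lem:two-point} and the results quoted above, since an undirected graph has the same singular cubes for $(J_+,\boxplus)$ as for $(J_\top,\boxplus)$.
\end{proof}

\subsection{Stability}

Let $d_I$ be the interleaving distance and let $d_{GH}$ be the Gromov--Hausdorff distance between filtrations of closure spaces. The stability theorem of~\cite[Section 8]{BM} implies that $d_I(FX,FY)\leq2d_{GH}(X,Y)$ for every $(I_\tau,\times)$-homotopy invariant functor $F$ on closure spaces. With Lemma~\ref{lem:invariance} we obtain the following.

\begin{corollary}\label{cor:stability}
Let $\C$ be a cube system, let $X$ and $Y$ be $\R$-filtrations of closure spaces, and let $n\geq0$. Then
\[
d_I\bigl(H_n^{\C}(X),H_n^{\C}(Y)\bigr)\leq2\,d_{GH}(X,Y).
\]
\end{corollary}

By Theorem~\ref{thm:main}, for finite order $k$ these modules are the persistent homology of the $(k-1)$st Postnikov section of the filtration. For $(I_\tau,\boxplus)$ they vanish in positive degrees, so that theory records only the persistence of path components.

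\end{document}
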